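\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mix}{\mathrm{mix}}

\title{An elementary proof of the triangular cutoff threshold\\
for the inversion walk on tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inversion walk moves between tournaments on $[n]$ by reversing all edges inside a
uniformly random set of vertices. Ai proved that its distance from uniform at time $n-s$
tends to $1$ when $\binom{s+1}{2}-n\to+\infty$ and to $0$ when $\binom{s+1}{2}-n\to-\infty$,
so that the mixing time is $n-\sqrt{2n}+O(1)$. We give a short proof of the whole theorem,
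including its explicit constants. Both upper bounds come from one lemma, which estimates
the probability that random binary vectors are pairwise orthogonal by counting their linear
relations. The proof uses no Fourier analysis, quadratic Gauss sums or orthogonal groups.
\end{abstract}

\section{Introduction}

To \emph{invert} a set $X$ of vertices in a tournament is to reverse each edge that lies
inside $X$. The \emph{inversion walk} $W_n$ runs on the $2^m$ tournaments with vertex set
$[n]$, where $m=\binom n2$, and at every step it inverts an independent uniform subset of
$[n]$. Let $d_n(t)$ be the total-variation distance of $W_n(t)$ from the uniform
distribution, maximised over the starting tournament, and let
$t_{\mix}^{(n)}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$.

Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW} showed that some tournaments need
$(1-o(1))n$ inversions to become transitive, and they raised the problem of finding the
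mixing time of $W_n$. Ai~\cite{Ai} solved it up to an additive constant. To state the
result, put
\[
  T(s)=\binom{s+1}{2},\qquad
  \kappa=\prod_{j\ge1}(1-2^{-j})^{-1}<3.47,\qquad
  C_\star=\frac12\Big(\sum_{j\ge1}2^{-j(2j-1)}\Big)^{1/2}<0.36,
\]
and let $\sigma_n=\lfloor(\sqrt{8n+1}-1)/2\rfloor$ be the largest integer $s$ with
$T(s)\le n$.

\begin{theorem}[{Ai \cite[Theorem 1.1]{Ai}}]\label{main}
Let $s$ and $s_n$ take values in $\{0,1,\dots,n\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item We have $d_n(n-s)\ge1-\kappa\,2^{\,n-T(s)}$. Hence $d_n(n-s_n)\to1$ whenever
$T(s_n)-n\to+\infty$.
\item We have $d_n(n-s_n)\to0$ whenever $T(s_n)-n\to-\infty$.
\item The bound $d_n(n+c)\le C_\star2^{-c}$ holds for all $n$ and all integers $c\ge0$.
\end{enumerate}
For fixed $a$, the distance $d_n(n-\lfloor a\sqrt n\rfloor)$ tends to $1$ if $a>\sqrt2$ and
to $0$ if $0\le a<\sqrt2$. For fixed $\varepsilon\in(0,1)$ and large $n$,
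\[
  n-\sigma_n-1\le t_{\mix}^{(n)}(\varepsilon)\le n-\sigma_n+1,
\]
so $t_{\mix}^{(n)}(\varepsilon)=n-\sqrt{2n}+O(1)$. Every sequence $w_n\to\infty$ with
$w_n=o(n)$ is a cutoff window around the times $n-\sigma_n$.
\end{theorem}

The difficult part is (ii). The proof in~\cite{Ai}, which is the only earlier one we know,
is spectral. It writes the eigenvalues as quadratic Gauss sums and determines which of them
vanish. It then counts the others as orbits, using the classification of quadratic forms
over $\F_2$, their numbers of zeros, and the orders of the groups $O^\pm(2h,2)$. Part (iii)
is obtained from a separate count of alternating forms.

We estimate directly the probability that two independent copies of the walk are in the
same state. This is the probability that $n$ random vectors in $\F_2^{2t}$ are pairwise
orthogonal. We reveal the vectors one at a time. Each must solve a linear system, and it is
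unusually likely to do so only if the earlier vectors satisfy linear relations. A given
relation is improbable, because any vector in it can be resampled within a large affine
subspace. This gives one inequality, Proposition~\ref{upper}, which contains both (ii) and
(iii).

\begin{remark}
Several ingredients are borrowed. The encoding by dot products appears
in~\cite[Section~2]{APSSW} and~\cite[Section~2]{Ai}. Bounding total variation by a
collision probability is the standard step in the leftover hash lemma~\cite{ILL}; by
Parseval's identity, it leads to the same $L^2$ norm that Ai estimates. Studying the rank of
a random binary matrix through its expected number of linear relations is also
classical~\cite[Chapter~3]{Kolchin}. Our proof of (i) is a condensed form of Ai's, and
similar counts of low-rank symmetric matrices occur in~\cite{FL,APSSW}. The contribution
here is the argument of Section~\ref{s:upper}.
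\end{remark}

Section~\ref{s:setup} reduces the upper bounds to a question about orthogonal vectors, and
Section~\ref{s:upper} answers it. The lower bound occupies Section~\ref{s:lower}. We
assemble Theorem~\ref{main} in Section~\ref{s:proof} and comment on the critical regime in
Section~\ref{s:open}.

\section{Preliminaries and vector encoding}\label{s:setup}

Let $X_1,\dots,X_t$ be the first $t$ inverted sets. Give each vertex $a$ the vector
$u_a\in\F_2^t$ whose $\ell$-th coordinate is $1$ exactly when $a\in X_\ell$. The vectors
$u_1,\dots,u_n$ are independent and uniform, and the edge $ab$ is reversed an odd number of
times exactly when $u_a\cdot u_b=1$. Thus
\[
  Z=(u_a\cdot u_b)_{1\le a<b\le n}\in\F_2^m
\]
lists the edges on which $W_n(t)$ and $W_n(0)$ differ. Whatever the starting tournament,
$d_n(t)$ is therefore the distance from the law $\mu_t$ of $Z$ to the uniform law on
$\F_2^m$. As for any Markov chain, $d_n(t)$ is non-increasing in $t$.

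For $t\ge1$, let $y_1,\dots,y_n$ be independent uniform vectors in $\F_2^{2t}$. For
$0\le j\le n$, let $p_j$ be the probability that their Gram matrix $(y_a\cdot y_b)$ is the
diagonal matrix with $j$ ones followed by $n-j$ zeros.

\begin{proposition}\label{collision}
For $t\ge1$, we have $\displaystyle 1+4d_n(t)^2\le2^m\sum_{j=0}^n\binom nj p_j$.
\end{proposition}

\begin{proof}
Build $Z'$ from an independent copy $(u'_a)$ of $(u_a)$. By Cauchy--Schwarz,
\[
  4d_n(t)^2=\Big(\sum_z|\mu_t(z)-2^{-m}|\Big)^2
  \le2^m\sum_z\big(\mu_t(z)-2^{-m}\big)^2=2^m\Pr(Z=Z')-1.
\]
Take $y_a=(u_a,u'_a)$. Then $y_a\cdot y_b=u_a\cdot u_b+u'_a\cdot u'_b$, so $Z=Z'$ if and only
if the Gram matrix of the $y_a$ is diagonal. By symmetry, each of the $\binom nj$ diagonal
matrices with $j$ ones has probability $p_j$.
\end{proof}

\section{Collision estimates and the triangular upper bound}\label{s:upper}

In this section $t\ge1$ and $s=n-t$, which may be negative. For real $x$, define the
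increasing functions
\[
  \varphi(x)=\min\{2^{2x-1},2^x\},\qquad
  \Phi(x)=\prod_{i\ge0}\big(1+\varphi(x-i)\big).
\]

\begin{lemma}\label{key}
For $0\le j\le n$, we have $p_j\le2^{-T(n)}\,\Phi(s-j/2)$.
\end{lemma}

\begin{proof}
We may assume $p_j>0$. Let $A_k$ be the event that $y_1,\dots,y_k$ have the prescribed Gram
matrix, so that $p_j=\Pr(A_n)$ and $A_0$ is certain. Let $y_0$ be the all-ones vector. Since
$y\cdot y=y_0\cdot y$ for every $y$, passing from $A_{k-1}$ to $A_k$ means prescribing the
$k$ products $y_0\cdot y_k,\dots,y_{k-1}\cdot y_k$. This is a linear system in $y_k$.

Call $c\in\F_2^k$ a \emph{relation} if $\sum_{a=0}^{k-1}c_ay_a=0$, and let $R$ be the number
of relations, including $0$. Given $y_1,\dots,y_{k-1}$, the system is either inconsistent or
holds with probability
\[
  2^{-\dim\langle y_0,\dots,y_{k-1}\rangle}=2^{-k}R.
\]

Suppose first that $k\le j$. On $A_{k-1}$ the vectors $y_1,\dots,y_{k-1}$ are orthonormal,
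hence linearly independent. A solution $y_k$ is orthogonal to them but not to $y_0$. So if a
solution exists, then $y_0$ lies outside their span and $R=1$. Hence
$\Pr(A_k\mid A_{k-1})\le2^{-k}$.

Now let $k>j$. On $A_{k-1}$ the Gram matrix of $y_0,\dots,y_{k-1}$ is a fixed matrix
$\Gamma$. It contains the $j\times j$ identity, so its rank $\rho$ is at least $j$. Every
relation lies in $\ker\Gamma$, which has $2^{k-\rho}$ elements.

Fix a non-zero $c\in\ker\Gamma$. As $y_0\ne0$, it can be a relation only if $c_b=1$ for some
$b\ge1$. Fix such a $b$, and condition on $A_{k-1}$ and on the vectors $y_a$ with
$0\le a<k$, $a\ne b$. Let $L$ be their span. Then $y_b$ is uniform on a coset of $L^\perp$,
and at most one value of $y_b$ makes $c$ a relation. So $c$ is a relation with probability
at most $2^{\dim L-2t}$. Clearly $\dim L\le k-1$. Also $\dim L\le t+\rho/2$, because the dot
product restricted to $L$ has rank at most $\rho$, whence
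\[
  \rho\ \ge\ \dim L-\dim(L\cap L^\perp)\ \ge\ 2\dim L-2t.
\]
Summing over $c$ gives
\[
  2^k\Pr(A_k\mid A_{k-1})\le\E[R\mid A_{k-1}]
  \le1+2^{k-\rho}\min\{2^{k-1-2t},2^{\rho/2-t}\}
  =1+\varphi(k-t-\rho/2).
\]
The last expression is at most $1+\varphi(k-t-j/2)$. Multiply the bounds for
$k=1,\dots,n$ and put $i=n-k$ to obtain the lemma.
\end{proof}

\begin{proposition}\label{upper}
For all $n,t\ge1$, with $s=n-t$,
\[
  4d_n(t)^2\ \le\ \frac45\,4^s\Big(\frac34\Big)^n+e^4\,2^{\,T(s)-n}\big(1+2^{-s/4}\big)^n,
\]
and the second term may be omitted when $s\le0$.
\end{proposition}

\begin{proof}
Since $T(n)=m+n$, Proposition~\ref{collision} and Lemma~\ref{key} give
\begin{equation}\label{average}
  1+4d_n(t)^2\le2^{-n}\sum_{j=0}^n\binom nj\Phi(s-j/2).
\end{equation}
We bound $\Phi(x)$ at $x=s-j/2$ according to the sign of $x$.

If $x\le0$, use $\varphi(x-i)\le4^x2^{-2i-1}$. The function
$v\mapsto\prod_{i\ge0}(1+v\,2^{-2i-1})$ is convex on $[0,1]$. It equals $1$ at $v=0$ and is
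at most $\frac32e^{1/6}<\frac95$ at $v=1$. Therefore
\[
  \Phi(x)\le1+\tfrac45\,4^x=1+\tfrac45\,4^s\,2^{-j}.
\]

If $x>0$, which requires $s>0$, use
$1+\varphi(x-i)\le1+2^{x-i}=2^{(x-i)_+}(1+2^{-|x-i|})$, where $v_+=\max\{v,0\}$. We have
$\sum_{i\ge0}2^{-|x-i|}\le4$, and since $x\le s$,
\[
  \sum_{i\ge0}(x-i)_+\le\frac xs\sum_{i\ge0}(s-i)_+
  =\Big(1-\frac j{2s}\Big)T(s)\le T(s)-\frac{js}4.
\]
Therefore $\Phi(x)\le e^4\,2^{T(s)}\,2^{-js/4}$.

In \eqref{average}, replace each $\Phi(s-j/2)$ by the sum of these two bounds, or by the
first alone if $s\le0$. The binomial theorem completes the proof.
\end{proof}

\section{Lower tail: counting Gram matrices}\label{s:lower}

\begin{proposition}\label{lower}
For $s\in\{0,1,\dots,n\}$, we have $d_n(n-s)\ge1-\kappa\,2^{\,n-T(s)}$.
\end{proposition}

\begin{proof}
Let $t=n-s$, and let $U$ be the $t\times n$ matrix with columns $u_1,\dots,u_n$, so that $Z$
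is determined by $U^\top U$. The rows of $U$ lie in some $t$-dimensional subspace of
$\F_2^n$. The number of such subspaces is
\[
  \prod_{i=0}^{t-1}\frac{2^n-2^i}{2^t-2^i}
  \le\prod_{i=0}^{t-1}\frac{2^s}{1-2^{i-t}}\le\kappa\,2^{st}.
\]
For each of them, fix a matrix $B$ whose rows form a basis. If $U=CB$, then
$U^\top U=B^\top(C^\top C)B$, and the symmetric $t\times t$ matrix $C^\top C$ has at most
$2^{T(t)}$ values. Hence $Z$ takes at most
$\kappa\,2^{st+T(t)}=\kappa\,2^{T(n)-T(s)}$ values. This set of values has $\mu_t$-measure
$1$ and uniform measure at most $\kappa\,2^{T(n)-T(s)-m}=\kappa\,2^{\,n-T(s)}$.
\end{proof}

\section{Deduction of the cutoff threshold}\label{s:proof}

Recall that $w_n=o(t_n)$ is a \emph{cutoff window} around the times $t_n$ if
$d_n(t_n-\delta w_n)\to1$ and $d_n(t_n+\delta w_n)\to0$ for each fixed $\delta>0$, with
times rounded to integers.

\begin{proof}[Proof of Theorem~\ref{main}]
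Part (i) is Proposition~\ref{lower}.

For (ii), replace $s_n$ by $\max\{s_n,\lfloor\sqrt n\rfloor\}$. This preserves the
hypothesis and cannot decrease $d_n(n-s_n)$. For large $n$ we then have
$\lfloor\sqrt n\rfloor\le s_n\le\sqrt{2n}$, so $4^{s_n}(3/4)^n\to0$ and
$(1+2^{-s_n/4})^n\to1$. Since $2^{T(s_n)-n}\to0$, both terms in Proposition~\ref{upper} tend
to $0$.

For (iii), the case $n=1$ is trivial because there is only one tournament. For $n\ge2$,
Proposition~\ref{upper} with $s=-c$ gives
\[
  d_n(n+c)^2\le\tfrac15\big(\tfrac34\big)^n4^{-c}\le\tfrac9{80}\,4^{-c}
  <\tfrac18\,4^{-c}<C_\star^2\,4^{-c}.
\]

Finally, $T(\sigma_n-1)\le n-\sigma_n$ and $T(\sigma_n+2)>n+\sigma_n$, so (i) and (ii) yield
\[
  d_n(n-\sigma_n-2)\to1,\qquad d_n(n-\sigma_n+1)\to0.
\]
As $d_n$ is non-increasing, these limits give the bounds on $t_{\mix}^{(n)}(\varepsilon)$.
They also show that $d_n(n-\sigma_n+h_n)$ tends to $1$ if $h_n\to-\infty$ and to $0$ if
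$h_n\to+\infty$. Taking $h_n=\pm\delta w_n$ proves the assertion about windows. Taking
$h_n=\sigma_n-\lfloor a\sqrt n\rfloor$, and using $\sigma_n=\sqrt{2n}+O(1)$, proves the
assertion about $a$.
\end{proof}

\section{Discussion and open problems}\label{s:open}

The triangular threshold comes from the term $j=0$ of \eqref{average}, in which the two
walks have the same Gram matrix, diagonal included. This term is $O(2^{T(s)-n})$. Near the
threshold, each disagreement on the diagonal reduces our bound for the terms with $j<2s$ by
a factor $2^{s/4}$, which far outweighs the $n$ choices for its position.

Ai~\cite{Ai} asks for the limiting profile when $T(s_n)-n$ stays bounded. Along a sequence
with $T(s_n)-n=b$, Propositions~\ref{upper} and~\ref{lower} give
\[
  1-\kappa\,2^{-b}\le d_n(n-s_n)\le\tfrac12e^2\,2^{b/2}+o(1),
\]
but we do not determine the profile. The second result of~\cite{Ai}, on the states reachable
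by inverting sets of a fixed size, is independent of Theorem~\ref{main} and is not treated
here.

\end{document}
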